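# Strongly clean rings need not be directly finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every algebra over a field embeds in a purely infinite simple, von Neumann regular algebra all of whose matrix rings are strongly clean. In particular, a strongly clean ring need not be directly finite and need not have stable range one. This answers two questions posed by Nicholson in 1999. We also show that every ring embeds in a strongly clean ring, and that the Leavitt path algebra of a finite graph is strongly clean only when the graph has no cycles.

*Keywords:* strongly clean ring; directly finite ring; Leavitt path algebra; purely infinite simple ring

## Introduction

In his work on exchange rings, Nicholson [11] called a ring *clean* if each of its elements is the sum of an idempotent and a unit. Two decades later he introduced the *strongly clean* rings [12], in which the idempotent and the unit can be chosen to commute. The model is Fitting's lemma. Local rings are strongly clean, and so are strongly $\pi$-regular rings [7]. Both kinds of ring have stable range one (for the second, see Ara [3]), and hence are directly finite. Nicholson asked whether either conclusion holds for all strongly clean rings.

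Other questions from [12] have since been answered. Wang and Chen [15] showed that semiperfect rings need not be strongly clean and that strong cleanness is not Morita invariant. Nielsen and Šter [13] found a unit-regular ring which is not strongly clean. On direct finiteness, Camillo, Dorsey and Nielsen [8] obtained a positive answer for endomorphism rings of quasi-continuous modules. The closest earlier work known to us is that of Bergman [6]. He constructed a ring containing two strongly clean elements which are one-sided, but not two-sided, inverses of one another, and left open whether every element of such a ring can be strongly clean.

In this article we answer both of Nicholson's questions in the negative. Our main result, Theorem 3.4, embeds an arbitrary algebra over a field in a strongly clean algebra which is regular and purely infinite simple. Moreover, the centralizer of each finite set of matrices over this algebra is strongly clean.

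Natural candidates for a counterexample are the algebras of Leavitt [10] and the Leavitt path algebras of Abrams and Aranda Pino [2]. They contain one-sided inverses, and the purely infinite simple ones are exchange rings [4]. We show in Proposition 1.4 that they do not give a counterexample, so they must be enlarged.

The enlargement combines two ideas. The first is a reduction resembling the one behind the simplicity theorem of [2], in which a nonzero element is multiplied by ghost edges and real edges until only a vertex remains. We apply our reduction to an arbitrary algebra, using one edge for each basis vector. It supplies both the simplicity and the one-sided inverses. The second is the lemma of Ellis [9] and Numakura [14] on idempotents in compact semigroups, which supplies the commuting idempotents. This step is closely related to the known facts that compact modules are algebraically compact [16] and that algebraically compact modules have the exchange property [17]. We give a direct proof.

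We now fix notation. Rings are associative with identity, and subrings and homomorphisms preserve the identity. The letter $K$ denotes a field and $k$ a commutative ring. For a subset $F$ of a ring $R$, we write $C_R(F)$ for its centralizer.

Let $E=(E^0,E^1,r,s)$ be a finite directed graph. Its **Leavitt path algebra** $L(E)$ is the $K$-algebra generated by orthogonal idempotents $v\in E^0$ with sum $1$, **real edges** $f\in E^1$, and **ghost edges** $f^*$. The relations are $s(f)f=f=fr(f)$ and $r(f)f^*=f^*=f^*s(f)$, together with

- (CK1) $f^*g=\delta_{f,g}\,r(f)$ for $f,g\in E^1$;
- (CK2) $v=\sum_{s(f)=v}ff^*$ for each vertex $v$ which emits an edge.

The algebra $L(E)$ is spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths. It is $\mathbb Z$-graded, with real edges in degree $1$ and ghost edges in degree $-1$ [2, Lemmas 1.5 and 1.7]. Its vertices are nonzero [1, Section 1.5].

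## 1. Strongly clean elements

This section contains the tests for strong cleanness that we need, and applies them to Leavitt path algebras.

**1.1. Definitions.** An element $a$ of a ring $R$ is **strongly clean** if there is an idempotent $e\in R$ such that $ea=ae$ and $a-e$ is a unit. The ring is **strongly clean** if all its elements are.

The ring $R$ is **directly finite** (or Dedekind finite) if $yx=1$ implies $xy=1$. It has **stable range one** if, whenever $aR+bR=R$, some element of $a+bR$ is a unit. It is **regular** if $a\in aRa$ for all $a\in R$.

A nonzero ring $R$ is **purely infinite simple** if it is not a division ring and, for each $r\ne0$, there are $p,q\in R$ with $prq=1$. This agrees with the usual definition by [5, Theorem 1.6].

The following fact is standard.

**1.2. Lemma.** *A ring with stable range one is directly finite.*

**Proof:** Suppose $yx=1$. Since $xR+(1-xy)R=R$, there is a unit $u=x+(1-xy)r$. As $y(1-xy)=0$, we have $yu=1$. So $y$ is a unit, and $xy=1$. ∎

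The next lemma is a form of Nicholson's characterization of strongly clean elements [12].

**1.3. Lemma.** *Let $R$ be a ring and $a\in R$.*

(i) *Let $Z$ be a subring of $R$ which contains $a$ in its center. If $e\in Z$ is an idempotent with $e\in Z(1-a)$ and $1-e\in Za$, then $a-e$ is a unit of $Z$.*

(ii) *If $e\in R$ is an idempotent commuting with $a$, and $a-e$ is a unit, then $e\in(1-a)^mR$ and $1-e\in a^mR$ for all $m\ge1$.*

**Proof:** (i) Write $1-e=pa$ and $e=q(1-a)$ with $p,q\in Z$. Put $p'=(1-e)p(1-e)$ and $q'=eqe$. Since $a$ is central in $Z$,
$$ap'=p'a=1-e,\qquad (1-a)q'=q'(1-a)=e.$$
Therefore
$$(a-e)(p'-q')=ap'+(1-a)q'=1,\qquad (p'-q')(a-e)=p'a+q'(1-a)=1.$$

(ii) The unit $u=a-e$ commutes with $a$ and $e$, and satisfies $ue=(a-1)e$ and $u(1-e)=a(1-e)$. Hence $e=(a-1)^meu^{-m}$ and $1-e=a^m(1-e)u^{-m}$. ∎

**1.4. Proposition.** *Let $E$ be a finite graph. Then $L(E)$ is strongly clean if and only if $E$ has no cycles.*

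**Proof:** Write $L=L(E)$. If $E$ has no cycles, then $L$ is finite dimensional. For $a\in L$, the commutative algebra $K[a]$ is then a finite product of local rings. Let $e$ be the sum of the identities of those factors in which $a$ is not a unit. Then $a-e$ is a unit.

Now let $c$ be a cycle of length $n$ based at $v$, and put $a=c+c^2$. Note that $a$ commutes with $v$. By (CK1) we have $c^*c=v$. So left multiplication by $c$ is an injective map $vL\to vL$, and it raises degrees by $n$.

For $0\ne z\in vL$, let $z_-$ and $z_+$ be its nonzero homogeneous components of lowest and highest degree, and put $w(z)=\deg z_+-\deg z_-$. The extreme components of $az$ are $cz_-$ and $c^2z_+$. Those of $(1-a)z$ are $z_-$ and $-c^2z_+$. Thus
$$w(az)=w(z)+n,\qquad w((1-a)z)=w(z)+2n.$$
A nonzero element of $a^mvL$ or of $(1-a)^mvL$ therefore has $w\ge mn$. It follows that
$$\bigcap_{m\ge1}a^mvL=0=\bigcap_{m\ge1}(1-a)^mvL.$$

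Suppose $a$ were strongly clean, with idempotent $e$. By Lemma 1.3(ii), $v(1-e)$ would lie in the first intersection and $ve$ in the second. This gives $v=0$, a contradiction. ∎

## 2. Compact modules

The obstruction in Proposition 1.4 disappears when an algebra acts on a compact group and we allow discontinuous operators. Throughout this section $R$ is a $k$-algebra.

**2.1. Definition.** A **compact $R$-module** is a left $R$-module $V$ with a compact Hausdorff group topology, on which each element of $R$ acts continuously.

We write $\operatorname{End}_k(V)$ for the algebra of *all* $k$-linear maps $V\to V$, continuous or not. We give it the topology of pointwise convergence, inherited from the product $V^V$. An element of $R$ and the operator it defines are denoted by the same letter.

**2.2. Examples.** (i) Let $N$ be a right $R$-module and let $\mathbb T=\mathbb R/\mathbb Z$. The character group $\widehat N=\operatorname{Hom}_{\mathbb Z}(N,\mathbb T)$ is closed in $\mathbb T^N$. It is a compact $R$-module under
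$$(r\chi)(z)=\chi(zr)\qquad(r\in R,\ \chi\in\widehat N,\ z\in N).$$
A $k$-linear map $f:N\to N$ induces a $k$-linear map $\widehat f:\widehat N\to\widehat N$, given by $\widehat f(\chi)=\chi\circ f$. We have $\widehat{fg}=\widehat g\,\widehat f$. Characters separate the points of an abelian group, so $f\mapsto\widehat f$ is injective. In particular, $\widehat N$ is faithful if $N$ is.

(ii) If $V$ is a compact $R$-module, then $V^n$ is a compact $M_n(R)$-module, and $\operatorname{End}_k(V^n)=M_n(\operatorname{End}_k(V))$.

**2.3. Lemma.** *Let $V$ be a compact $R$-module and $F\subseteq R$. Put*
$$Z=\{f\in\operatorname{End}_k(V): fr=rf\text{ for all }r\in F\}.$$
*Then $Z$ is a subring of $\operatorname{End}_k(V)$ and a compact Hausdorff additive group. For each $g\in Z$, the map $f\mapsto fg$ is continuous on $Z$.*

**Proof:** Clearly $Z$ is a subring. By Tychonoff's theorem, $V^V$ is a compact Hausdorff group. Its subgroup $Z$ is defined by the equations
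$$f(z+z')=f(z)+f(z'),\qquad f(rz)=rf(z),$$
for $z,z'\in V$ and $r\in F\cup k1$. Addition on $V$ is continuous, and so is each such $r$. Hence each equation defines a closed set, and $Z$ is compact.

For fixed $g$ and $z$, the map $f\mapsto(fg)(z)$ is evaluation at the point $g(z)$, which is continuous. This proves the last assertion. ∎

We include the short proof of the Ellis–Numakura lemma [9], [14].

**2.4. Lemma.** *Let $Y$ be a nonempty semigroup with a compact Hausdorff topology, such that $f\mapsto fg$ is continuous for each $g\in Y$. Then $Y$ contains an idempotent.*

**Proof:** By compactness and Zorn's lemma, there is a minimal nonempty closed subsemigroup $Y_0$. Take $e\in Y_0$. The set $Y_0e$ is a nonempty compact subsemigroup of $Y_0$, so $Y_0e=Y_0$. Hence the closed subsemigroup $\{f\in Y_0:fe=e\}$ is nonempty. By minimality it equals $Y_0$, and so $e^2=e$. ∎

**2.5. Proposition.** *Let $V$ be a compact $R$-module and $a\in R$. There is an idempotent $e\in\operatorname{End}_k(V)$ such that $a-e$ is invertible and $e$ commutes with every element of $C_R(a)$.*

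**Proof:** Let $Z$ be the ring of Lemma 2.3 for $F=C_R(a)$. The operator $a$ belongs to $Z$, because it commutes with $F$. It is central in $Z$, because $a\in F$. Consider
$$Y=\{f\in Z:\ f\in Z(1-a)\ \text{ and }\ 1-f\in Za\}.$$

By Lemma 2.3, the left ideals $Za$ and $Z(1-a)$ are continuous images of the compact space $Z$. They are therefore closed, and $Y$ is compact. Also $1-a\in Y$, so $Y$ is nonempty. If $f,g\in Y$, then
$$fg\in Z(1-a),\qquad 1-fg=(1-f)+f(1-g)\in Za.$$
Thus $Y$ is a semigroup under composition.

By Lemma 2.4, $Y$ contains an idempotent $e$. By Lemma 1.3(i), $a-e$ is invertible. Finally, $e$ commutes with $C_R(a)$ because $e\in Z$. ∎

Proposition 2.5 treats all elements of $R$ in a single overring. The new elements of that overring need not act continuously, so we repeat the construction. The resulting ring $S$ will satisfy the following condition.

$(\ast)$ *For every $n\ge1$ and every finite subset $F$ of $M_n(S)$, the centralizer $C_{M_n(S)}(F)$ is strongly clean.*

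Taking $F=\emptyset$ shows that $(\ast)$ makes $S$ and all its matrix rings strongly clean.

**2.6. Corollary.** *Let $R_0\subseteq R_1\subseteq R_2\subseteq\cdots$ be $k$-algebras. Suppose that, for each $i$, there is a faithful compact $R_i$-module $V_i$ such that $R_{i+1}=\operatorname{End}_k(V_i)$ and the inclusion is given by the action. Then $S=\bigcup_iR_i$ satisfies $(\ast)$.*

**Proof:** Let $F\subseteq M_n(S)$ be finite, and let $a\in M_n(S)$ commute with $F$. Choose $i$ with $F\cup\{a\}\subseteq M_n(R_i)$. Apply Proposition 2.5 to the compact $M_n(R_i)$-module $V_i^n$.

We obtain an idempotent $e\in M_n(R_{i+1})$ which commutes with $F\cup\{a\}$, and for which $a-e$ is invertible in $M_n(R_{i+1})$. The inverse of $a-e$ also commutes with $F$. So $a$ is strongly clean in $C_{M_n(S)}(F)$. ∎

**2.7. Theorem.** *Every $k$-algebra embeds in a $k$-algebra satisfying $(\ast)$. In particular, every ring embeds in a strongly clean ring.*

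**Proof:** Let $R_0$ be the given algebra. Having defined $R_i$, let $V_i$ be the character group of the right module $R_i$, and put $R_{i+1}=\operatorname{End}_k(V_i)$. By Example 2.2(i), $V_i$ is a faithful compact $R_i$-module. Now apply Corollary 2.6. For the last assertion take $k=\mathbb Z$. ∎

## 3. Simple strongly clean algebras

Corollary 2.6 leaves us free to choose the modules $V_i$. We now choose them so that a reduction by real and ghost edges, resembling that of [2, Corollary 3.2], is available at every stage. In this section $R$ is a nonzero $K$-algebra.

**3.1. Definition.** Fix a $K$-basis $B$ of $R$, and consider the graph with one vertex and one loop for each $b\in B$. Its set $X$ of finite paths consists of the words in $B$, including the empty word $\varnothing$. The **path module** of $R$ is the free right $R$-module
$$P(R)=KX\otimes_KR.$$
For $b,b'\in B$ and $\mu\in X$, the real edge $\lambda_b$ and the ghost edge $\lambda_b^*$ act on $KX$ by
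$$\lambda_b(\mu)=b\mu,\qquad \lambda_b^*(b'\mu)=\delta_{b,b'}\,\mu,\qquad \lambda_b^*(\varnothing)=0.$$
Here $b\mu$ denotes concatenation of words. These operators satisfy the relation (CK1), namely $\lambda_b^*\lambda_{b'}=\delta_{b,b'}$. We put
$$R^+=\operatorname{End}_K\big(\widehat{P(R)}\big).$$
Since $P(R)$ is faithful, Example 2.2(i) allows us to regard $R$ as a subalgebra of $R^+$.

**3.2. Lemma.** *The algebra $R^+$ is regular and is not directly finite.*

**Proof:** The endomorphism ring of a vector space is regular. Choose $b\in B$, and let $f=\lambda_b\otimes1$ and $g=\lambda_b^*\otimes1$ on $P(R)$. Then $gf=1$. On the other hand $fg\ne1$, since $g(\varnothing\otimes1)=0$. By Example 2.2(i), $\widehat f\,\widehat g=1$ and $\widehat g\,\widehat f\ne1$. ∎

**3.3. Proposition.** *For every $0\ne r\in R$ there exist $p,q\in R^+$ with $prq=1$.*

**Proof:** Choose a linear functional $\varphi:R\to K$ with $\varphi(r)=1$. Define $K$-linear maps $\alpha,\beta:P(R)\to P(R)$ by
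$$\beta(\mu\otimes b)=\lambda_b(\mu)\otimes1,\qquad \alpha(\mu\otimes z)=\varphi(z)\sum_{b'\in B}\lambda_{b'}^*(\mu)\otimes b',$$
for $\mu\in X$, $b\in B$ and $z\in R$. The sum has at most one nonzero term. Thus $\beta$ records a basis vector of $R$ as a real edge, and $\alpha$ recovers it with a ghost edge.

Let $\rho$ be right multiplication by $r$ on $P(R)$. By (CK1),
$$\alpha\rho\beta(\mu\otimes b)=\alpha(\lambda_b(\mu)\otimes r)=\sum_{b'\in B}\lambda_{b'}^*\lambda_b(\mu)\otimes b'=\mu\otimes b.$$
Hence $\alpha\rho\beta=1$. The operator $\widehat\rho$ is the action of $r$ on $\widehat{P(R)}$. Dualizing gives $\widehat\beta\,r\,\widehat\alpha=1$, so we may take $p=\widehat\beta$ and $q=\widehat\alpha$. ∎

These preparations yield our main result.

**3.4. Theorem.** *Let $K$ be a field and $R$ a nonzero $K$-algebra. Then $R$ embeds in a $K$-algebra $S$ with the following properties.*

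(i) *$S$ is purely infinite simple and is not directly finite.*

(ii) *$S$ is regular.*

(iii) *For every $n\ge1$, the centralizer of each finite subset of $M_n(S)$ is strongly clean. In particular, $S$ and all its matrix rings are strongly clean.*

(iv) *The cardinality of $S$ is $\max\{|R|,\aleph_0\}$.*

**Proof:** Put $R_0=R$ and $R_{i+1}=R_i^+$, and let $T=\bigcup_iR_i$. We first verify (i)–(iii) for $T$.

By Lemma 3.2, $T$ is regular and contains elements $x,y$ with $yx=1\ne xy$. In particular, $T$ is not a division ring. A nonzero element $r$ of $T$ lies in some $R_i$, and Proposition 3.3 gives $p,q\in R_{i+1}$ with $prq=1$. This proves (i) and (ii). Each $\widehat{P(R_i)}$ is a faithful compact $R_i$-module, so (iii) follows from Corollary 2.6.

It remains to reduce the cardinality. Let $\kappa=\max\{|R|,\aleph_0\}$, and note that $|K|\le\kappa$. Let $S_0$ be the subalgebra of $T$ generated by $R$, $x$ and $y$. It is infinite, because finite rings are directly finite. Hence $|S_0|=\kappa$.

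Given a subalgebra $S_j$ of cardinality $\kappa$, make the following choices in $T$.

- For each nonzero $r\in S_j$, choose $p,q,r'$ with $prq=1$ and $rr'r=r$.
- For each $n$, each finite $F\subseteq M_n(S_j)$, and each $a\in M_n(S_j)$ commuting with $F$, choose an idempotent $e\in M_n(T)$ commuting with $F\cup\{a\}$ such that $a-e$ is invertible.

Let $S_{j+1}$ be generated by $S_j$, the chosen elements $p,q,r'$, and the entries of the matrices $e$ and $(a-e)^{-1}$. We have made at most $\kappa$ choices, so $|S_{j+1}|=\kappa$. Every finite subset of $S=\bigcup_jS_j$ lies in some $S_j$. Therefore $S$ satisfies (i)–(iv). ∎

**3.5. Corollary.** *Over every field $K$ there is a simple, regular, strongly clean algebra which is not directly finite and does not have stable range one. If $K$ is countable, the algebra can be chosen countable.*

**Proof:** Apply Theorem 3.4 to $R=K$, and then use Lemma 1.2. ∎

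**3.6. Remark.** No algebra $R_i$ with $i\ge1$ in the proof of Theorem 3.4 is itself strongly clean. Such an algebra is $\operatorname{End}_K(V)$ for an infinite-dimensional space $V$. We may identify $V$ with a free $K[t]$-module and let $a$ be multiplication by $t$. Then
$$\bigcap_m a^mV=0=\bigcap_m(1-a)^mV,$$
so $a$ is not strongly clean, by Lemma 1.3(ii). Thus infinitely many steps are needed in this construction.

**3.7. Examples.** (i) Let $E$ have one vertex and two loops $f_1,f_2$, so that $L(E)$ is the Leavitt algebra $L(1,2)$. By Proposition 1.4, it is not strongly clean. By Theorem 3.4, it lies in a simple strongly clean algebra $S$. The relations (CK1) and (CK2) show that $z\mapsto(f_1^*z,f_2^*z)$ is an isomorphism $S\to S^2$ of right modules. So a strongly clean ring need not have invariant basis number.

(ii) More generally, let $E$ be a finite graph in which every cycle has an exit and the only hereditary saturated sets of vertices are $\emptyset$ and $E^0$. Then $L(E)$ is simple [2, Theorem 3.11]. Let $S\supseteq L(E)$ be given by Theorem 2.7 or Theorem 3.4. Every nonzero quotient of $S$ is strongly clean and contains a copy of $L(E)$. If $E$ has a cycle $c$ based at $v$, then $c^*c=v$, while $cc^*\ne v$ because $c$ has an exit. The elements
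$$x=c+1-v,\qquad y=c^*+1-v$$
therefore satisfy $yx=1\ne xy$ in every nonzero quotient of $S$.

(iii) Counterexamples also exist over every nonzero commutative ring $k$, for instance $\mathbb Z/4\mathbb Z$. The algebra $\operatorname{End}_k(k^{(\mathbb N)})$ is not directly finite, so neither is the strongly clean overring provided by Theorem 2.7.

**3.8. Remark.** Our examples fail to have stable range one because they are not directly finite. The construction does not decide whether a strongly clean ring which is assumed to be directly finite must have stable range one.

## References

[1] G. Abrams, P. Ara, M. Siles Molina, *Leavitt Path Algebras*, Lecture Notes in Math. 2191, Springer, 2017.

[2] G. Abrams, G. Aranda Pino, The Leavitt path algebra of a graph, J. Algebra 293 (2005), 319–334.

[3] P. Ara, Strongly $\pi$-regular rings have stable range one, Proc. Amer. Math. Soc. 124 (1996), 3293–3298.

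[4] P. Ara, The exchange property for purely infinite simple rings, Proc. Amer. Math. Soc. 132 (2004), 2543–2547.

[5] P. Ara, K.R. Goodearl, E. Pardo, $K_0$ of purely infinite simple regular rings, K-Theory 26 (2002), 69–100.

[6] G.M. Bergman, Strongly clean ring elements that are one-sided inverses, preprint, 2025.

[7] W.D. Burgess, P. Menal, On strongly $\pi$-regular rings and homomorphisms into them, Comm. Algebra 16 (1988), 1701–1725.

[8] V. Camillo, T.J. Dorsey, P.P. Nielsen, Dedekind-finite strongly clean rings, Comm. Algebra 42 (2014), 1619–1629.

[9] R. Ellis, Distal transformation groups, Pacific J. Math. 8 (1958), 401–405.

[10] W.G. Leavitt, The module type of a ring, Trans. Amer. Math. Soc. 103 (1962), 113–130.

[11] W.K. Nicholson, Lifting idempotents and exchange rings, Trans. Amer. Math. Soc. 229 (1977), 269–278.

[12] W.K. Nicholson, Strongly clean rings and Fitting's lemma, Comm. Algebra 27 (1999), 3583–3592.

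[13] P.P. Nielsen, J. Šter, Connections between unit-regularity, regularity, cleanness, and strong $\pi$-regularity of elements and rings, Trans. Amer. Math. Soc. 370 (2018), 1759–1782.

[14] K. Numakura, On bicompact semigroups, Math. J. Okayama Univ. 1 (1952), 99–108.

[15] Z. Wang, J. Chen, On two open problems about strongly clean rings, Bull. Austral. Math. Soc. 70 (2004), 279–282.

[16] R.B. Warfield, Jr., Purity and algebraic compactness for modules, Pacific J. Math. 28 (1969), 699–719.

[17] B. Zimmermann-Huisgen, W. Zimmermann, Classes of modules with the exchange property, J. Algebra 88 (1984), 416–434.
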